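\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\ov}{\overline}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Periodic solutions near a reversible two-fold cycle]
{A short proof of the bifurcation of sliding and crossing periodic solutions
from a reversible two-fold cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

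\begin{abstract}
We consider time-periodic perturbations of a reversible planar Filippov system
with a simple two-fold cycle. Novaes, Seara, Teixeira and Zeli showed that a
simple zero of a Melnikov function, together with generic conditions, produces a
sliding or a crossing periodic solution near the cycle. We give a short proof of
their theorem without singular perturbation theory. The sliding equation is
neither solved nor expanded: only its values on the two fold curves are used.
The sliding, escaping and crossing cases then follow from one sign argument on a
rectangle. The proof also covers sign-changing zeros that are not simple, and
the threshold between sliding and crossing.
\end{abstract}

\maketitle

\section{Introduction}

Differential equations with discontinuous right-hand side, understood in the
sense of Filippov \cite{Fi}, have closed trajectories with no smooth
counterpart, namely those passing through a tangency with the switching line.
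Their autonomous unfoldings in the plane are described in \cite{AGN,KRG,NTZ},
and a three-dimensional version without sliding is studied in \cite{GT}. One
such object is the \emph{simple two-fold cycle}, a loop that leaves a visible
two-fold singularity and returns to it in finite time.

Novaes, Seara, Teixeira and Zeli \cite{NSTZ} studied periodic perturbations of
this cycle in reversible systems, where it bounds a period annulus. They found a
Melnikov function $M$ that detects the periodic solutions born from the annulus
(Theorem \ref{ta} below). Their central result (Theorem \ref{tb}) is that $M$
also detects the periodic solutions born from the cycle itself, and that an
explicit inequality decides whether these slide or cross. To treat the sliding
case, they write the sliding equation as a slow--fast system, apply Fenichel's
theorem \cite{Fe}, expand a sliding orbit in the small parameter, and solve the
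resulting transcendental equation with the Lambert function. The crossing case
is handled by a separate displacement function. We know of no other proof.

The purpose of this paper is to prove Theorem \ref{tb} without computing the
sliding motion. A loop is periodic if it closes up in position and in time. To
first order, the error in position is proportional to $M$, whatever the loop
does near the two-fold. So only the time has to be adjusted. A loop can be made
too fast by crossing the switching line further inside the cycle. It can be made
too slow by sliding between the two fold curves. Sliding arcs of the required
duration exist because, both folds being visible, the strip between them traps
the sliding flow in one direction of time. The Poincar\'e--Miranda theorem then
gives a loop that closes up. The inequality in Theorem \ref{tb} simply says
whether the borderline loop, which touches a fold and does not slide, is too
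fast or too slow.

Several ingredients are borrowed. The matching of a forward and a backward arc
on the switching line, the shape of the sliding solution, and the use of
identity \eqref{YF} at the two-fold all come from \cite{NSTZ}; see \cite{GHS,NS}
for related Melnikov methods for crossing solutions. Our proof of Theorem
\ref{ta} is that of \cite{NSTZ} in shorter form. The borderline loop is a forced
analogue of the critical crossing cycle of \cite{KRG}. Topological existence
arguments for periodic orbits are classical; see \cite{GM} for the
Poincar\'e--Miranda theorem and \cite{Fec} for differential inclusions. Our
contribution is to place crossing and sliding loops in a single continuous
family, on which a trapping argument and a sign count replace the slow--fast
analysis. No result of \cite{NSTZ} is assumed.

The paper is organized as follows. Section \ref{prel} fixes the setting and
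Section \ref{MR} states the results. Section \ref{exam} gives an example in
which $M$ has no simple zeros. All the proofs of the main results are in
Section \ref{proof}, and Section \ref{conc} contains final remarks.

\section{Basic concepts and preliminary results}\label{prel}

\subsection{Filippov systems}
Write $z=(x,y)$ and $\Sigma=\{y=0\}$. Given two $\CC^2$ fields
$X^\pm(t,z)=(X_1^\pm,X_2^\pm)$, consider the system $z'=X^\pm(t,z)$ for
$\pm y>0$. A \emph{solution} is an absolutely continuous curve that, for almost
every $t$, satisfies this equation when it is off $\Sigma$ and has velocity in
the segment joining $X^-$ and $X^+$ when it is on $\Sigma$.

At a given time, a point of $\Sigma$ is a \emph{crossing point} if
$X_2^+X_2^->0$. It belongs to the \emph{sliding region} $\Sigma^s$ if
$X_2^+<0<X_2^-$, and to the \emph{escaping region} $\Sigma^e$ if
$X_2^-<0<X_2^+$. Where $X_2^+X_2^-\le0$ and $X_2^+\neq X_2^-$, exactly one
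convex combination of $X^\pm$ is tangent to $\Sigma$. It gives the
\emph{sliding equation}
\begin{equation}\label{slid}
x'=S(t,x),\qquad
S(t,x)=\frac{X_2^-X_1^+-X_2^+X_1^-}{X_2^--X_2^+}(t,x,0).
\end{equation}
A periodic solution is called \emph{crossing} if it meets $\Sigma$ only at
crossing points, and \emph{sliding} if it spends an interval of time in
$\Sigma^s$ or in $\Sigma^e$.

\subsection{Preliminary results}
Let $R(x,y)=(x,-y)$, let $D=R(D)\subset\R^2$ be open, and let
$F=(F_1,F_2):D\to\R^2$ be of class $\CC^2$. The unperturbed system is the
reversible Filippov system given by
\[
F^-(z)=F(z),\qquad F^+(z)=-RF(Rz).
\]
Denote the flow of $F$ by $\G(t,z)$ and put $Y(t,z)=D_z\G(t,z)$. Since $F$ is
invariant under its own flow,
\begin{equation}\label{YF}
Y(t,z)F(z)=F(\G(t,z)).
\end{equation}
We make the assumptions of \cite{NSTZ}.
\begin{itemize}
\item[$(h_1)$] There are points $p_i=(x_i,0)$ and $p_v=(x_v,0)$, with $x_i<x_v$,
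at which $F_2$ vanishes, and $F_2(x,0)\ne0$ for $x_i<x<x_v$. The product
$F_1\,\p_xF_2$ is positive at $p_i$ and negative at $p_v$.
\item[$(h_2)$] For every $x\in(x_i,x_v]$, the orbit $\G(t,x,0)$ runs in $y<0$
until a time $\ov\si(x)>0$, when it meets $\Sigma$ transversally at a point
$q(x)$.
\end{itemize}
(That the arc lies in $y<0$ is implicit in \cite{NSTZ}, where it is taken to be
a trajectory of the Filippov system.) This arc and its mirror image form a
closed orbit of period $2\ov\si(x)$. For $x<x_v$ these orbits fill a period
annulus $\CA$. For $x=x_v$ we obtain the simple two-fold cycle $\CS$. We write
$\si_v=\ov\si(x_v)$ and $q_v=q(x_v)$.

By $(h_2)$ we have $F_2(q(x))>0$, and $F_2(x,0)<0$ for $x_i<x<x_v$. Together
with $(h_1)$, this shows that the constants
\[
a=\p_xF_2(p_v),\qquad b=F_2(q_v),\qquad c=-F_1(p_v)
\]
are all positive.

Besides the implicit function theorem and the basic theory of ordinary
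differential equations, we use only the planar Poincar\'e--Miranda theorem
\cite{Mi}.

\begin{lemma}\label{PM}
Let $f=(f_1,f_2)$ be continuous on a rectangle
$[\alpha_1,\beta_1]\times[\alpha_2,\beta_2]$. Suppose that, for $j=1,2$, the
function $f_j$ is positive on one of the sides $u_j=\alpha_j$, $u_j=\beta_j$ and
negative on the other. Then $f$ has a zero.
\end{lemma}

\begin{proof}
Center the rectangle at the origin and change signs so that $u_jf_j(u)>0$ on
those sides. The homotopy $(1-r)f(u)+ru$, $0\le r\le1$, has no zeros on the
boundary, so $f$ has winding number one along it.
\end{proof}

\section{Statement of the main results}\label{MR}

We study the Filippov system
\begin{equation}\label{ps}
z'=X^\pm(t,z)=F^\pm(z)+\e G^\pm(t,z)+\e^2H^\pm(t,z;\e),\qquad \pm y>0,
\end{equation}
where $G^\pm$ and $H^\pm$ are of class $\CC^2$ and $2\si$--periodic in $t$. The
dependence of $X^\pm$ on $\e$ is left out of the notation, and
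\emph{$\e$-close} means at distance $\CO(\e)$. Put
\[
K^-_\T(r,z)=G^-(\T+r,z),\qquad K^+_\T(r,z)=-RG^+(\T-r,Rz),
\]
and, for $x\in(x_i,x_v]$,
\[
V^\pm(\T,x)=Y(\ov\si(x),x,0)\int_0^{\ov\si(x)}
Y(r,x,0)^{-1}K_\T^\pm\big(r,\G(r,x,0)\big)\,dr.
\]
With $u\wedge v=u_1v_2-u_2v_1$, define
\begin{equation}\label{Mg}
M(\T,x)=F(q(x))\wedge(V^--V^+)(\T,x),\qquad g_\T=(V_2^-+V_2^+)(\T,x_v).
\end{equation}
These are the Melnikov function $M$ and the number $g_\T$ of \cite{NSTZ},
because $K_\T^-\mp K_\T^+=G^-(\T+r,z)\pm RG^+(\T-r,Rz)$ and $D_z\G_2$ is the
second row of $Y$.

\subsection{Bifurcations from the period annulus $\CA$}
The first two statements concern orbits that stay away from the two-fold.

\begin{mtheorem}[\cite{NSTZ}]\label{ta}
Let $x_\si\in(x_i,x_v)$ satisfy $\ov\si(x_\si)=\si$ and $\ov\si'(x_\si)\ne0$,
and let $\T^*$ be a simple zero of $M(\cdot,x_\si)$. For every small $\e>0$,
system \eqref{ps} has an isolated crossing $2\si$--periodic solution whose
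initial condition is $\e$-close to $(t_0,z_0)=(\T^*,(x_\si,0))$.
\end{mtheorem}

\begin{corollary}[\cite{NSTZ}]\label{ca}
Let \eqref{ps} be autonomous, so that $M=M(x)$, and let $x^*\in(x_i,x_v)$ be a
simple zero of $M$. For every small $\e>0$, a crossing periodic solution passes
$\e$-close to $(x^*,0)$.
\end{corollary}

\subsection{Bifurcations from the two-fold cycle $\CS$}
Now let $\si=\si_v$, and define
\begin{equation}\label{mu}
\mu(\T)=\frac{g_\T}{b}+\frac{2}{ac}\max\{G_2^\pm(\T,p_v)\}.
\end{equation}
Thus $\mu(\T)$ has the sign of
\[
g_\T-\frac{2F_2(q_v)}{F_1(p_v)\,\p_xF_2(p_v)}\max\{G_2^\pm(\T,p_v)\},
\]
which is the form in which the conditions below appear in \cite{NSTZ}.

\begin{mtheorem}[\cite{NSTZ}]\label{tb}
Let $\si=\si_v$ and let $\T^*$ be a simple zero of $M(\cdot,x_v)$. The following
holds for every small $\e>0$.
\begin{itemize}
\item[{\bf (a)}] If $\mu(\T^*)>0$ and $G_2^+(\T^*,p_v)\ne G_2^-(\T^*,p_v)$, then
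\eqref{ps} has a sliding $2\si_v$--periodic solution. It slides on $\Sigma^s$ if
$G_2^+(\T^*,p_v)<G_2^-(\T^*,p_v)$, and on $\Sigma^e$ if
$G_2^+(\T^*,p_v)>G_2^-(\T^*,p_v)$.
\item[{\bf (b)}] If $\mu(\T^*)<0$, then \eqref{ps} has a crossing
$2\si_v$--periodic solution.
\end{itemize}
In both cases the solution has an initial condition $\e$-close to
$(t_0,z_0)=(\T^*,p_v)$.
\end{mtheorem}

Our proof also gives two complements that are not in \cite{NSTZ}.

\begin{proposition}\label{comp}
{\rm (i)} In the setting of Theorem \ref{tb}, suppose that $\mu(\T^*)=0$ and
$G_2^+(\T^*,p_v)\ne G_2^-(\T^*,p_v)$. Then, for every small $\e>0$, there is a
$2\si_v$--periodic solution with initial condition $\e$-close to $(\T^*,p_v)$.

{\rm (ii)} Theorem \ref{tb} and item {\rm (i)} remain true if $\T^*$ is only an
isolated zero at which $M(\cdot,x_v)$ changes sign, provided that ``$\e$-close
to'' is replaced by ``converging, as $\e\to0$, to''.
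\end{proposition}

\section{A piecewise Hamiltonian model}\label{exam}

The model of \cite{NSTZ} is $F(x,y)=(-1,x^2-\alpha)$, with $\alpha>0$. Here
\[
\G(t,x,y)=\big(x-t,\ y+t^3/3-t^2x+t(x^2-\alpha)\big).
\]
So $(h_1)$ and $(h_2)$ hold with $x_v=-x_i=\sqrt\alpha$, and
$\si_v=3\sqrt\alpha$, $a=2\sqrt\alpha$, $b=3\alpha$, $c=1$. Let
$\omega=\pi/\si_v$, choose constants $\lambda^\pm$, and take
\[
G^-=\big(0,\ 3\cos^2\omega t\,\sin\omega t-\lambda^-\cos2\omega t\big),\qquad
G^+=\big(0,\ -\lambda^+\cos2\omega t\big).
\]
Since $Y$ fixes the vector $(0,1)$, we find $V^+(\T,x_v)=0$ and
\[
g_\T=-M(\T,x_v)=\frac2\omega\cos^3\omega\T.
\]
All the zeros of $M(\cdot,x_v)$ are triple, so Theorem \ref{tb} does not apply.
At the zero $\T^*=\si_v/2$ we have $G_2^\pm(\T^*,p_v)=\lambda^\pm$ and
$\mu(\T^*)=\max\{\lambda^\pm\}/\sqrt\alpha$. For small $\e>0$, Proposition
\ref{comp} gives a crossing $2\si_v$--periodic solution if
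$\max\{\lambda^\pm\}<0$, and a sliding one if $\max\{\lambda^\pm\}>0$ and
$\lambda^+\ne\lambda^-$.

\section{Proofs of Theorems \ref{ta} and \ref{tb}}\label{proof}

Let $z^\pm(t)$ be the solution of the smooth equation $z'=X^\pm(t,z)$ with
$z^\pm(\T)=(x,0)$. We follow $z^-$ forward, and we follow $z^+$ backward and
reflect it:
\[
w^-(r)=z^-(\T+r),\qquad w^+(r)=Rz^+(\T-r).
\]
By reversibility, both curves solve a perturbation of the same equation,
\begin{equation}\label{w}
w'=F(w)+\e K_\T^\pm(r,w)+\CO(\e^2),\qquad w(0)=(x,0),
\end{equation}
so one computation serves for both half-planes. The functions $w^\pm$ are
$\CC^2$ in $(r,\T,x,\e)$ and periodic in $\T$, and
$(w_2^\pm)'(r)=X_2^\pm\big(\T\mp r,z^\pm(\T\mp r)\big)$.

\begin{lemma}\label{half}
Let $x_0\in(x_i,x_v]$. There are $\CC^2$ functions $\tau^\pm(\T,x;\e)>0$ and
$\rho^\pm(\T,x;\e)$, periodic in $\T$ and defined for $(x,\e)$ near $(x_0,0)$,
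such that $w^\pm(\tau^\pm)=(\rho^\pm,0)$ and the following hold.
\begin{itemize}
\item[(i)] $(w_2^\pm)'(\tau^\pm)>0$. If $X_2^\pm(\T,x,0)\le0$, then $w_2^\pm<0$
on $(0,\tau^\pm)$.
\item[(ii)] At $\e=0$ the functions depend neither on $\T$ nor on the sign
$\pm$. For $\e=0$ and $x\le x_v$ we have $\tau^\pm=\ov\si(x)$ and
\[
\p_\e\tau^\pm=-\frac{V_2^\pm(\T,x)}{F_2(q(x))},\qquad
\p_\e\rho^\pm=-\frac{F(q(x))\wedge V^\pm(\T,x)}{F_2(q(x))}.
\]
\item[(iii)] If $x_0=x_v$, then $\p_x\tau^\pm=1/c$ and $\p_x\rho^\pm=0$ at
$(x,\e)=(x_v,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=\ov\si(x_0)$ and $y(r)=\G_2(r,x_0,0)$. We have $y'(0)<0$ if $x_0<x_v$,
and $y''(0)=-ac<0$ if $x_0=x_v$. By $(h_2)$, for some $\delta>0$,
\begin{gather*}
y'<0\ \ (\text{respectively } y''<0)\ \text{ on }[0,\delta],\qquad
y<0\ \text{ on }[\delta,T-\delta],\\
y'>0\ \text{ on }[T-\delta,T+\delta],\qquad y(T+\delta)>0.
\end{gather*}
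These strict inequalities persist for $w_2^\pm$ when $(x,\e)$ is near $(x_0,0)$,
uniformly in $\T$ by periodicity. Hence $w_2^\pm$ has exactly one zero
$\tau^\pm$ in $[\delta,T+\delta]$. Its derivative there is positive, so
$\tau^\pm$ and $\rho^\pm=w_1^\pm(\tau^\pm)$ are $\CC^2$. If
$(w_2^\pm)'(0)=X_2^\pm(\T,x,0)\le0$, the first inequality gives $w_2^\pm<0$ on
$(0,\delta]$. This proves (i). At $\e=0$ we have $w^\pm(r)=\G(r,x,0)$, and (i)
shows that $\tau^\pm=\ov\si(x)$ for $x\le x_v$.

Let $\p$ stand for $\p_\e$ or $\p_x$. Differentiating
$w^\pm(\tau^\pm)=(\rho^\pm,0)$ at $\e=0$ gives
\[
F(q)\,\p\tau^\pm+W=(\p\rho^\pm,0),\qquad W=(\p w^\pm)(\ov\si(x)),\quad q=q(x).
\]
Taking the second component, and then the wedge product with $F(q)$, we obtain
\[
\p\tau^\pm=-W_2/F_2(q),\qquad \p\rho^\pm=-F(q)\wedge W/F_2(q).
\]
For $\p=\p_\e$, variation of constants in \eqref{w} gives $W=V^\pm$, which
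proves (ii). For $\p=\p_x$ and $x=x_v$, the vector $W$ is the first column of
$Y(\si_v,p_v)$. Since $F(p_v)=(-c,0)$, identity \eqref{YF} gives $W=-F(q_v)/c$,
which proves (iii).
\end{proof}

We now join the two arcs. A \emph{passage} is a solution $(\varphi(t),0)$ of
\eqref{ps}, defined for $t^+\le t\le t^-$ and lying in $\Sigma$, whose ends
$x^\pm=\varphi(t^\pm)$ are near $x_0$ and satisfy
\begin{equation}\label{adm}
X_2^\pm(t^\pm,x^\pm,0)\le0.
\end{equation}
We allow $t^+=t^-$, in which case the passage is a single point. By Lemma
\ref{half}(i), an arc of $X^+$ in $y>0$ arrives at $(x^+,0)$ at time $t^+$, and
an arc of $X^-$ in $y<0$ leaves $(x^-,0)$ at time $t^-$. The upper arc, the
passage and the lower arc together form a solution of \eqref{ps}. Its errors in
position and in time are
\begin{align*}
\Delta_1&=\rho^-(t^-,x^-;\e)-\rho^+(t^+,x^+;\e),\\
\Delta_2&=(t^--t^+)+\tau^-(t^-,x^-;\e)+\tau^+(t^+,x^+;\e)-2\si.
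\end{align*}
\emph{If $\Delta_1=\Delta_2=0$, this solution extends to a $2\si$--periodic
one.} Apart from the passage, it then meets $\Sigma$ once per period, and that
point is a crossing point by Lemma \ref{half}(i).

\subsection{Proof of Theorem \ref{ta} and Corollary \ref{ca}}
Take $x_0=x_\si$ and the one-point passages $t^\pm=\T$, $x^\pm=x$. They are
crossing points satisfying \eqref{adm}, because $F_2(x_0,0)<0$. The function
$\Delta_1$ is $\CC^2$ and vanishes at $\e=0$, so $\Delta_1/\e$ extends to a
$\CC^1$ function. By Lemma \ref{half}(ii),
\[
\Big(\frac{\Delta_1}{\e},\Delta_2\Big)\Big|_{\e=0}
=\Big(-\frac{M(\T,x)}{F_2(q(x))},\ 2\ov\si(x)-2\si\Big).
\]
This map vanishes at $(\T^*,x_\si)$, where its Jacobian determinant is
$-2\ov\si'\,\p_\T M/F_2(q)\ne0$. The implicit function theorem gives a locally
unique zero $(\T_\e,x_\e)=(\T^*,x_\si)+\CO(\e)$, and hence a crossing
$2\si$--periodic solution. By transversality, any nearby $2\si$--periodic
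solution also crosses $\Sigma$ exactly twice per period. Its downward crossing
is a zero of $(\Delta_1,\Delta_2)$ near $(\T_\e,x_\e)$, so the two solutions
coincide. This proves Theorem \ref{ta}.

In the autonomous case take $x_0=x^*$. Now $\Delta_1$ does not depend on $\T$,
and any zero of it gives a closed orbit, of period $\tau^-+\tau^+$. The implicit
function theorem, applied to $\Delta_1/\e$, gives a zero $x^*+\CO(\e)$. \qed

\subsection{Proof of Theorem \ref{tb}}
Take $x_0=x_v$. Fix a compact interval $J$, with $\T^*$ in its interior, so
small that $\T^*$ is the only zero of $M(\cdot,x_v)$ in $J$ and $\mu$ has
constant sign on $J$. Then $M(\cdot,x_v)$ has opposite signs at the ends of $J$.
In case (a) we also require $G_2^+(t,p_v)\neq G_2^-(t,p_v)$ on a compact
interval $J'$ containing $J$ in its interior. Fix $N>\max_J|\mu|$. We shall
construct passages depending on $\T\in J$ and on a parameter $s$ with
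$|s|\le N$. All error terms are uniform in $(\T,s)$, and $\e>0$ is small.

\smallskip
\noindent\emph{Step 1: the two errors.}
We have $X_2^\pm(t,x,0)=F_2(x,0)+\e G_2^\pm(t,x,0)+\CO(\e^2)$ and $a>0$. By the
implicit function theorem, for $x$ near $x_v$ this function has the sign of
$x-\ell^\pm(t)$, where the fold curves $\ell^\pm$ satisfy
\begin{equation}\label{fold}
\ell^\pm(t)=x_v-\frac{\e}{a}\,G_2^\pm(t,p_v)+\CO(\e^2),\qquad
(\ell^\pm)'(t)=\CO(\e).
\end{equation}
Thus \eqref{adm} reads $x^\pm\le\ell^\pm(t^\pm)$. Put
$\ell=\min\{\ell^+,\ell^-\}$.

Consider any passage with $t^\pm=\T+\CO(\e)$ and $x^\pm=x_v+\CO(\e)$. By Lemma
\ref{half}(ii), (iii) and \eqref{Mg}, Taylor's formula for $\rho^\pm$ and
$\tau^\pm$ at $(\T,x_v;0)$ gives
\begin{align}
\Delta_1&=-\frac{\e}{b}\,M(\T,x_v)+\CO(\e^2),\label{D1}\\
\Delta_2&=(t^--t^+)+\frac{x^-+x^+-2x_v}{c}-\frac{\e}{b}\,g_\T+\CO(\e^2).\notag
\end{align}
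Since $x_v=\ell(\T)+\frac\e a\max\{G_2^\pm(\T,p_v)\}+\CO(\e^2)$, definition
\eqref{mu} turns the second formula into
\begin{equation}\label{D2}
\Delta_2=(t^--t^+)+\frac{x^-+x^+-2\ell(\T)}{c}-\e\mu(\T)+\CO(\e^2).
\end{equation}

\smallskip
\noindent\emph{Step 2: crossing passages, $-N\le s\le0$.}
Take $t^\pm=\T$ and $x^\pm=\ell(\T)+\e cs/2$. This point is a passage, and it is
a crossing point if $s<0$. By \eqref{D2},
\begin{equation}\label{cross}
\Delta_2=\e\big(s-\mu(\T)\big)+\CO(\e^2).
\end{equation}

\smallskip
\noindent\emph{Step 3: sliding passages, $0\le s\le N$.}
This step is needed only in case (a). Let $\kappa=\pm$ be the sign of
$G_2^+(t,p_v)-G_2^-(t,p_v)$ on $J'$. By \eqref{fold},
$\ell=\ell^\kappa<\ell^{-\kappa}$ on $J'$. In the strip
\[
\CR=\{(t,x):\ t\in J',\ \ell^\kappa(t)\le x\le\ell^{-\kappa}(t)\}
\]
we have $X_2^\kappa\ge0\ge X_2^{-\kappa}$, and the two never vanish together. So
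the function $S$ in \eqref{slid} is $\CC^2$ near $\CR$, and the solutions of
\eqref{slid} lying in $\CR$ are solutions of \eqref{ps}. The interior of $\CR$
lies in $\Sigma^s$ if $\kappa=-$, and in $\Sigma^e$ if $\kappa=+$.

On the edge $x=\ell^\pm(t)$ we have $X_2^\pm=0$, so $S=X_1^\pm=\pm c+\CO(\e)$.
The edges have slope $\CO(\e)$, and therefore
\[
\kappa\big(S-(\ell^\kappa)'\big)>0\ \text{ on }x=\ell^\kappa(t),\qquad
\kappa\big(S-(\ell^{-\kappa})'\big)<0\ \text{ on }x=\ell^{-\kappa}(t).
\]
In other words, \emph{as $\kappa t$ increases, the sliding flow enters $\CR$
through both edges}. Hence, for $\T\in J$, the solution $\varphi$ of
\eqref{slid} with $\varphi(\T)=\ell(\T)$ exists and stays strictly between the
edges for $0<\kappa(t-\T)\le\e N$.

Restrict $\varphi$ to the interval with ends $t^\kappa=\T$ and
$t^{-\kappa}=\T+\kappa\e s$. Then $t^--t^+=\e s$, and
\[
x^\kappa=\ell^\kappa(t^\kappa)=\ell(\T),\qquad
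\ell(\T)+\CO(\e^2)=\ell^\kappa(t^{-\kappa})\le x^{-\kappa}
\le\ell^{-\kappa}(t^{-\kappa}).
\]
So \eqref{adm} holds, and we have a passage with $x^\pm=x_v+\CO(\e)$. For fixed
$\e$, its ends depend continuously on $(\T,s)$, and at $s=0$ it is the passage
of Step 2. By \eqref{D2} and the lower bound for $x^{-\kappa}$, there is a
constant $C$ such that
\begin{equation}\label{slide}
\Delta_2\ge\e\big(s-\mu(\T)\big)-C\e^2.
\end{equation}

\smallskip
\noindent\emph{Step 4: signs.}
Fix a small $\e>0$. The errors $\Delta_1$ and $\Delta_2$ are continuous
functions of $(\T,s)$. By \eqref{D1}, $\Delta_1$ is positive when $\T$ is one
end of $J$ and negative when $\T$ is the other, for every $s$. By \eqref{cross}
and \eqref{slide}, for every $\T\in J$,
\[
\Delta_2<0\ \text{ at }s=-N,\qquad
\operatorname{sign}\Delta_2=-\operatorname{sign}\mu(\T^*)\ \text{ at }s=0,\qquad
\Delta_2>0\ \text{ at }s=N.
\]
Apply Lemma \ref{PM} on $J\times[0,N]$ in case (a), and on $J\times[-N,0]$ in
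case (b). We obtain a common zero $(\T_\e,s_\e)$ of $\Delta_1$ and $\Delta_2$,
and hence a $2\si_v$--periodic solution. Moreover $s_\e\ne0$, because
$\Delta_2\neq0$ at $s=0$. In case (a) the solution therefore slides for a time
$\e s_\e>0$, in the region identified in Step 3. In case (b) it is a crossing
solution.

Finally, \eqref{D1} gives $M(\T_\e,x_v)=\CO(\e)$. As $\T^*$ is simple and is the
only zero in $J$, it follows that $\T_\e=\T^*+\CO(\e)$. At time $\T_\e$ the
solution is at an end of the passage, which is $\e$-close to $p_v$. \qed

\subsection{Proof of Proposition \ref{comp}}
For (i), choose $J$ and $J'$ as in case (a), without the condition on the sign
of $\mu$, and apply Lemma \ref{PM} on $J\times[-N,N]$. The sign of $\Delta_2$ at
$s=0$ is then not needed. For (ii), note that the simplicity of $\T^*$ was used
only to choose $J$ and in the last paragraph above. The interval $J$ can still
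be chosen, and $M(\T_\e,x_v)=\CO(\e)$ still forces $\T_\e\to\T^*$. \qed

\section{Conclusions and further directions}\label{conc}

Theorem \ref{tb} rests on the first variation of one smooth equation,
\eqref{w}, and on the direction of the sliding flow at the two fold curves. The
Melnikov function governs sliding and crossing solutions alike because
\eqref{D1} does not depend on the passage. The number $\mu$ separates them
because $-\e\mu$ is, to first order, the time error of the loop with $s=0$.

The computation in \cite{NSTZ} has two by-products that are not part of the
statement of Theorem \ref{tb} and that a sign argument does not give: local
uniqueness of the zero of the displacement function, and the leading term of the
sliding time. The case in which $G_2^+(\T^*,p_v)=G_2^-(\T^*,p_v)$ and
$\mu(\T^*)\ge0$ is covered neither there nor here. In that case the two fold
curves may meet, and one would need a continuous family of passages through
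their intersection. Steps 1 and 2 would apply unchanged.

\end{document}
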